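\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\De}{\Delta}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\step}[1]{\stackrel{#1}{\rightarrow}}
\newcommand{\weak}[1]{\stackrel{#1}{\Rightarrow}}
\newcommand{\naive}{\approx_{\text{na\"ive}}}
\newcommand{\cone}[1]{\langle #1\rangle}
\newcommand{\R}{\mathrel{R}}

\begin{document}

\begin{frontmatter}

\title{Markov Automata: A short proof of the elimination theorem by means of
extreme points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schuster and Siegle showed that two finite Markov Automata are weakly bisimilar
if and only if they are na\"ively weakly bisimilar once their non-na\"ively
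vanishing states have been eliminated. This paper gives a simpler proof. Weak
bisimilarity is the kernel of a linear map, and this allows one argument at an
extreme point to replace the infinite sequence of substitutions in the original
proof. No quotient automata are used, and no earlier result on bisimulation is
assumed.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Markov Automata (MA) combine nondeterministic choice, probabilistic branching
and exponential delays. They come with two equivalences that abstract from
internal moves \cite{ehz}. Na\"ive weak bisimilarity $\naive$ compares states,
whereas the coarser weak bisimilarity $\approx$ compares distributions. To see
the difference, take a state whose only activity is to toss an internal coin
between two inequivalent states. Only $\approx$ can identify this state with
the outcome of the toss.

Schuster and Siegle \cite{ss} call a state \emph{non-na\"ively vanishing}
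(nn-vanishing) if, without changing its behaviour, all its transitions can be
replaced by one internal transition that may leave its equivalence class. Such
a state can be eliminated by redirecting the transitions that enter it. Let
$\widehat P^*$ be the result of eliminating all nn-vanishing states of $P$.
Their main theorem \cite[Thm.~2]{ss}, on which their decision algorithm rests,
is
\[
P_1\approx P_2\quad\Longleftrightarrow\quad
\widehat P_1^*\naive\widehat P_2^* .
\]

The difficulty is the following. Suppose that a state $s$ can move silently to
an equivalent distribution $\gamma$ that is not concentrated on the class of
$s$. One has to show that this move can replace all transitions of $s$.
Certainly $\gamma$ can imitate them, but it may do so by returning to $s$ and
using the very transitions that are to be removed. In \cite{ss} the imitation
is therefore substituted into itself infinitely often.

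We use convexity instead. Modulo $\approx$, the outcomes that $s$ can achieve
form a compact convex set $W$. Those that survive the replacement form a convex
subset $W'$. Cutting the imitation at its first return to $s$ writes every
$w\in W$ as
\[
w=cu+(1-c)v\qquad\text{with }u\in W,\quad v\in W',\quad 0\le c<1 .
\]
So $W'$ contains the extreme points of $W$, and $W'=W$.

Sec.~\ref{sec:prelim} fixes notation and lists the standard facts on weak
transitions that we use. Sec.~\ref{sec:bisim} derives what is needed about the
two bisimilarities from their definitions, and Sec.~\ref{sec:van} treats a
single elimination. The extreme point argument and the main theorems are in
Sec.~\ref{sec:main}. Sec.~\ref{sec:related} compares the proof with earlier
work and credits the ideas it borrows, and Sec.~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Measures and cones}

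A \emph{measure} on a finite set $S$ is a vector $\mu\in\mathbb R_{\ge0}^S$. It
has size $|\mu|=\sum_x\mu(x)$ and support $\Supp(\mu)=\{x\mid\mu(x)>0\}$. A
\emph{distribution} is a measure of size $1$, and $\De_x$ is the Dirac
distribution at $x$. For an equivalence $E$ on $S$ we write $\mu\equiv_E\nu$ if
$\mu$ and $\nu$ give the same mass to every class.

By a \emph{cone} we mean a binary relation on measures that contains $(0,0)$
and is closed under sums, non-negative multiples \emph{and limits}. The least
cone containing a relation $G$ is denoted by $\cone G$.

\subsection{Automata}

A \emph{probabilistic automaton} (PA) $P=(S,Act,T,s_0)$ has a finite set of
states $S$, an initial state $s_0$, a finite set of actions $Act$ containing
the internal action $\tau$, and a finite set $T$ of transitions
$x\step a\rho$, where $\rho$ is a distribution on $S$.

A finite MA is turned into a PA as follows. Each state without a $\tau$
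transition receives one transition that leads to its timed successor
distribution and carries a visible label recording its exit rate. The timed
transitions are then dropped. In \cite{ss}, both bisimilarities and elimination
are defined on this PA, so it suffices to treat arbitrary PA. States of
different automata are compared in the disjoint union.

\subsection{Weak transitions}

A \emph{step} $\mu\step a\nu$ is a non-negative linear combination of pairs
$(\De_x,\rho)$ with $x\step a\rho$ in $T$ and, if $a=\tau$, of idle pairs
$(\De_x,\De_x)$.

A \emph{scheduler} decides, at random and depending on the history, whether to
stop or which transition to take next. We write $x\weak a\rho$ if some
scheduler started in $x$ almost surely stops with visible trace $a$ (the empty
trace if $a=\tau$), and its final state has distribution $\rho$. These are the
weak combined transitions of \cite{lsv,ss}. We write $\mu\weak a\nu$ if
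$\nu=\sum_{x\in\Supp(\mu)}\mu(x)\rho_x$ with $x\weak a\rho_x$, and we omit the
label $\tau$. The following facts are standard.

\begin{enumerate}
\item[(W1)] Each relation $\weak a$ is a cone.
\item[(W2)] The relation $\Rightarrow$ is a preorder containing $\step\tau$.
For $a\ne\tau$, the relation $\weak a$ is the composition of $\Rightarrow$,
$\step a$ and $\Rightarrow$.
\item[(W3)] If $\mu_1+\mu_2\weak a\nu$, then $\nu=\nu_1+\nu_2$ with
$\mu_i\weak a\nu_i$. The same holds for steps.
\item[(W4)] If $\mu\Rightarrow\rho$, there are steps
$\mu=\mu_0\step\tau\mu_1\step\tau\cdots$ with $\lim\mu_n=\rho$.
\item[(W5)] If $\mu\Rightarrow\kappa$ and $s\in S$, there are $c\ge0$ and a
decomposition $\kappa=\xi+\eta$ such that $\eta(s)=0$,
$c\De_s\Rightarrow\xi$, and $\mu\Rightarrow c\De_s+\eta$ without using a
transition of $s$.
\end{enumerate}

Fact (W1) holds because $\{\rho\mid x\weak a\rho\}$ is the convex hull of a
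finite set \cite{cs}. Fact (W2) expresses that schedulers can be concatenated,
and cut at the visible action \cite{lsv}. Fact (W3) is immediate from the
definitions. For (W4), halt the schedulers after $n$ moves. For (W5), halt them
at their first visit to $s$, possibly at time $0$. Then $c$ is the halted mass,
$\eta$ comes from the runs that avoid $s$, and the continuations of the halted
runs add up to $c\De_s\Rightarrow\xi$ by (W1).

Given a relation $R$, we say that $\nu$ \emph{answers} a move with label $a$
and target $\rho$ if $\nu\weak a\sigma$ for some $\sigma$ with $\rho\R\sigma$.

\begin{lemma}
\label{lem:steps}
Let $R$ be a cone such that $\nu$ answers every step of $\mu$ whenever
$\mu\R\nu$. Then $\nu$ also answers every weak transition of $\mu$ whenever
$\mu\R\nu$.
\end{lemma}

\begin{proof}
Let $\mu\Rightarrow\rho$ and take $\mu_n$ as in (W4). By induction,
$\nu\Rightarrow\nu_n$ with $\mu_n\R\nu_n$. Since $|\nu_n|=|\nu|$, a subsequence
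converges to some $\sigma$. As cones are closed, $\nu\Rightarrow\sigma$ and
$\rho\R\sigma$. The case of a visible label follows by (W2).
\end{proof}

\section{Weak and na\"ive weak bisimulation}
\label{sec:bisim}

\begin{definition}[Na\"ive weak bisimulation]
An equivalence $E$ on states is a \emph{na\"ive weak bisimulation} if
$x\mathrel Ey$ and $x\step a\rho$ imply $y\weak a\sigma$ for some
$\sigma\equiv_E\rho$. We write $x\naive y$ if such an $E$ relates $x$ and $y$.
\end{definition}

\begin{definition}[Weak bisimulation \cite{ehz}]
\label{def:weak}
For a relation $R$ on measures, let $F(R)$ consist of the pairs $(\mu,\nu)$ of
equal size such that for every $t\in\Supp(\mu)$ and $a\in Act$ there is
$\nu\Rightarrow\nu_1+\nu_2$ with
\begin{enumerate}
\item[(i)] $\mu(t)\De_t\R\nu_1$ and $(\mu-\mu(t)\De_t)\R\nu_2$;
\item[(ii)] for each $t\step a\rho$ there is $\nu_1\weak a\sigma_\rho$ with
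$\mu(t)\rho\R\sigma_\rho$.
\end{enumerate}
A \emph{weak bisimulation} is a symmetric relation $R\subseteq F(R)$. Since $F$
is monotone, there is a largest one, denoted by $\approx$.
\end{definition}

We write $x\approx y$ for $\De_x\approx\De_y$. Two automata are bisimilar, in
either sense, if their initial states are. Both notions depend only on the
reachable parts. In \cite{ehz,ss} only measures of size at most $1$ are
admitted. This gives the same relation on those measures, because nothing in
(i) or (ii) has size greater than $|\mu|$.

Let $R$ be a cone and $\nu$ a distribution with $\De_x\R\nu$. To show
$(\De_x,\nu)\in F(R)$, it is enough that $\nu$ answers every transition of $x$:
take $\nu_1=\nu$ and $\nu_2=0$. We use this together with the next lemma.

\begin{lemma}[It suffices to check generators]
\label{lem:upto}
If $R$ is a cone, so is $R\cap F(R)$. Hence $\cone G\subseteq{\approx}$ for
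every symmetric $G$ with $G\subseteq F(\cone G)$. In particular, $\approx$ is a
cone.
\end{lemma}

\begin{proof}
If $\mu\R\nu$ and $\mu(t)=0$, then (i) and (ii) hold with $\nu_1=0$ and
$\nu_2=\nu$. So for pairs in $R$ we may let $t$ range over all states. For
fixed $t$ and $a$, the conditions say that finitely many pairs, linear in
$\mu,\nu$ and the witnesses $\nu_1,\nu_2,\sigma_\rho$, lie in the cones $R$,
$\Rightarrow$ and $\weak a$. Thus witnesses can be added and scaled. Their
sizes are at most $|\nu|$, so we can also pass to limits along subsequences.

For $R=\cone G$, the cone $R\cap F(R)$ contains $G$ and therefore $R$. So $R$
is a weak bisimulation. The last claim is the case $G={\approx}$.
\end{proof}

\begin{corollary}
\label{cor:naive}
If $x\naive y$, then $x\approx y$.
\end{corollary}

\begin{proof}
For a na\"ive weak bisimulation $E$, let
$G=\{(\De_x,\De_y)\mid x\mathrel Ey\}$. Matching mass within each class shows
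${\equiv_E}\subseteq\cone G$, so $G\subseteq F(\cone G)$.
\end{proof}

The following lemma is known. Condition (T) in it is Deng and Hennessy's form
of the definition \cite{dh}.

\begin{lemma}[Transfer]
\label{lem:transfer}
If $\mu\approx\nu$ and $\mu\weak a\rho$, then
\begin{equation}
\label{eq:split}
\nu\weak a\sum_{t\in\Supp(\rho)}\rho(t)\,\theta_t
\qquad\text{for some }\theta_t\approx\De_t .
\end{equation}
Moreover, $\approx$ is an equivalence, and it is the largest symmetric relation
$R$ between measures of equal size that satisfies
\begin{enumerate}
\item[\textup{(T)}] if $\mu\R\nu$ and $\mu\weak a\mu_1+\dots+\mu_k$, then
$\nu\weak a\nu_1+\dots+\nu_k$ with $\mu_i\R\nu_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using (i) to split off one state at a time, we get
$\nu\Rightarrow\sum_t\mu(t)\theta_t$ with $\De_t\approx\theta_t$. For the pair
$(\De_t,\theta_t)$, the witness $\nu_2$ in Def.~\ref{def:weak} has size $0$, so
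$\theta_t$ answers every transition of $t$. Adding up, $\nu$ answers every step
of $\mu$. By Lemma~\ref{lem:steps}, $\nu\weak a\sigma$ with
$\rho\approx\sigma$. Splitting the pair $(\rho,\sigma)$ as in the first
sentence gives \eqref{eq:split}. Then (T) holds for $\approx$, with
$\nu_i=\sum_t\mu_i(t)\theta_t$.

Conversely, (T) applied to $\mu\Rightarrow\mu(t)\De_t+(\mu-\mu(t)\De_t)$ gives
(i), and (T) with $k=1$ then gives (ii). Finally, the identity and
${\approx}\circ{\approx}$ are symmetric, preserve size and satisfy (T). So both
are contained in $\approx$.
\end{proof}

\begin{lemma}[Cancellation]
\label{lem:cancel}
Let $R$ be a cone and a preorder, for instance $\Rightarrow$ or $\approx$. If
$(\mu+\xi)\R(\nu+\xi)$, then $\mu\R\nu$.
\end{lemma}

\begin{proof}
Exchanging one copy of $\mu$ at a time gives $(n\mu+\xi)\R(n\nu+\xi)$. Divide
by $n$ and let $n\to\infty$.
\end{proof}

\begin{corollary}
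\label{cor:linear}
There is a linear map $\pi$ on $\mathbb R^S$ such that $\mu\approx\nu$ if and
only if $\pi\mu=\pi\nu$.
\end{corollary}

\begin{proof}
As $\approx$ is a symmetric cone, $V=\{\alpha-\beta\mid\alpha\approx\beta\}$ is
a subspace. If $\mu-\nu=\alpha-\beta$ with $\alpha\approx\beta$, then
$\mu+\beta=\nu+\alpha\approx\nu+\beta$, and so $\mu\approx\nu$. Take for $\pi$
the projection onto $\mathbb R^S/V$.
\end{proof}

\section{Vanishing states and their elimination}
\label{sec:van}

The two definitions of this section are those of \cite[Sec.~4]{ss}.

\begin{definition}[Vanishing representations]
Let $s$ be a state of $P$ that has a $\tau$ transition, and let
$s\Rightarrow\nu$. The PA $P_{(s,\nu)}$ arises from $P$ by replacing all
transitions of $s$ with $s\step\tau\nu$. We call $(s,\nu)$ a \emph{vanishing
representation} if $s$ in $P$ is weakly bisimilar to its copy in $P_{(s,\nu)}$.
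The state $s$ is \emph{nn-vanishing} if it has a vanishing representation with
$t\not\approx s$ for some $t\in\Supp(\nu)$.
\end{definition}

\begin{definition}[Elimination]
\label{def:elim}
Let $(s,\nu)$ be a vanishing representation with $\nu\ne\De_s$. Write
$\nu=p\De_s+(1-p)\bar\nu$, where $\bar\nu$ is a distribution with
$\bar\nu(s)=0$. Let $L$ be the linear map with $L\De_s=\bar\nu$ and
$L\De_x=\De_x$ for $x\ne s$. To \emph{eliminate} $s$, replace every transition
$x\step a\rho$ of $P_{(s,\nu)}$ with $x\step aL\rho$. The state $s$ now occurs
in no target, and it is deleted unless it is initial.
\end{definition}

We shall see that $\nu=\De_s$ cannot occur for an nn-vanishing state. A small
difference from \cite{ss} concerning initial states is settled in
Remark~\ref{rem:initial}.

\begin{lemma}[Elimination preserves every state]
\label{lem:elim}
In the situation of Def.~\ref{def:elim}, $\De_s\approx\nu$. Every state of $P$
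is weakly bisimilar to its copy in $P_{(s,\nu)}$ and, unless it is deleted, to
its copy after the elimination.
\end{lemma}

\begin{proof}
Let $P'=P_{(s,\nu)}$, and let $P''$ be the result of the elimination before $s$
is deleted. Primes mark the corresponding copies of states and measures. Let
$G$ consist of $\approx$, the pairs
\[
(\De_x,\De_{x'}),\quad(\De_{x'},\De_{x''})\quad(x\in S),
\qquad(\De_{s'},\bar\nu''),
\]
and their inverses. The cone $R=\cone G$ contains $(\rho,\rho')$ and
$(\rho',(L\rho)'')$ for every $\rho$. We check that $G\subseteq F(R)$.
\begin{itemize}
\item This is clear for the pairs in $\approx$, which include
$(\De_s,\De_{s'})$ by hypothesis.
\item The transitions of $x\ne s$ and of $x'$ correspond to each other, with
targets $\rho$ and $\rho'$. For all $x$, those of $x'$ and $x''$ correspond,
with targets $\rho'$ and $(L\rho)''$. This covers these pairs in both
directions.
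\item For $(\De_{s'},\bar\nu'')$, the only transition $s'\step\tau\nu'$ is
answered by idling, since $L\nu=\bar\nu$.
\item The pair $(\bar\nu'',\bar\nu')$ is a combination of pairs
$(\De_{x''},\De_{x'})$, so it lies in the cone $R\cap F(R)$. Cancelling
$p\De_{s'}$ in $\De_{s'}\Rightarrow\nu'$ gives $\De_{s'}\Rightarrow\bar\nu'$.
So the same witnesses serve for $(\bar\nu'',\De_{s'})$.
\end{itemize}
By Lemma~\ref{lem:upto}, $R\subseteq{\approx}$. Hence
$x\approx x'\approx x''$ and
$\De_s\approx\De_{s'}\approx\bar\nu''\approx\nu'\approx\nu$.
\end{proof}

\section{Extreme points and the main theorems}
\label{sec:main}

\begin{lemma}[One transition suffices]
\label{lem:key}
Suppose that $\De_s\Rightarrow\gamma$ and $\De_s\approx\gamma$, but not
$\gamma\Rightarrow\De_s$. Then $(s,\gamma)$ is a vanishing representation.
\end{lemma}

\begin{proof}
Since $\gamma\ne\De_s$, the state $s$ has a $\tau$ transition. Regard $P$ and
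$P'=P_{(s,\gamma)}$ as two automata on the same set $S$. The symbols $\approx$,
$\pi$ and $\Rightarrow$ refer to $P$, and $\Rightarrow'$ refers to $P'$. For
$k\ge1$, which we suppress in the notation, put
\[
W_a(\mu)=\{(\pi\mu_1,\dots,\pi\mu_k)\mid\mu\weak a\mu_1+\dots+\mu_k\}.
\]
Define $W'_a(\mu)$ in the same way, with the weak transitions of $P'$ but the
same map $\pi$. By (W1) these sets are compact and convex, scale with $\mu$,
and satisfy $W'_a(\mu)+W'_a(\nu)\subseteq W'_a(\mu+\nu)$. Every step of $P'$ is
a weak transition of $P$. By Lemma~\ref{lem:steps}, applied to the identity
between $P'$ and $P$, so is every weak transition of $P'$. Thus
$W'_a(\mu)\subseteq W_a(\mu)$.

By (T), $\mu\approx\nu$ implies $W_a(\mu)=W_a(\nu)$. It is therefore enough to
prove $W_a=W'_a$ for all $a$ and $k$. Indeed, relating $\mu$ in $P$ with $\nu$
in $P'$, in both directions, whenever $\pi\mu=\pi\nu$ then gives a relation
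that satisfies (T) and relates the two copies of $\De_s$. We carry out the
argument below first for $a=\tau$, so that $W_\tau=W'_\tau$ is available when
$a\ne\tau$.

\smallskip\noindent\emph{Cutting at $s$.}
For every $w\in W_a(\mu)$ there are $c\ge0$ and $\eta$ with
\begin{equation}
\label{eq:cut}
\mu\Rightarrow'c\De_s+\eta\qquad\text{and}\qquad
w\in W_a(c\De_s)+W'_a(\eta).
\end{equation}
To see this, let $\mu\weak a\sum_i\mu_i$ give rise to $w$. Let
$\mu\Rightarrow\kappa$ be its part before the visible step, or all of it if
$a=\tau$. Take $c$ and $\kappa=\xi+\eta$ from (W5). By (W3), the remaining part
takes $\xi$ and $\eta$ separately to measures $\tilde\xi$ and $\tilde\eta$ with
sum $\sum_i\mu_i$. Dividing each number $\mu_i(x)$ in the ratio
$\tilde\xi(x):\tilde\eta(x)$ gives $w=w_\xi+w_\eta$, where
$w_\xi\in W_a(c\De_s)$. If $a=\tau$, then $w_\eta$ arises from $\eta$ without
any move. Otherwise $w_\eta\in W_\tau(\lambda)=W'_\tau(\lambda)$ for a step
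$\eta\step a\lambda$, and this is a step of $P'$ because $\eta(s)=0$. In both
cases $w_\eta\in W'_a(\eta)$.

\smallskip\noindent\emph{Extreme points.}
Let $w$ be an extreme point of $W_a(\De_s)=W_a(\gamma)$, and apply
\eqref{eq:cut} to $\mu=\gamma$. We have $c<1$, as otherwise
$\gamma\Rightarrow\De_s$. Cancelling $c\De_s$ in
$\De_s\Rightarrow'\gamma\Rightarrow'c\De_s+\eta$ gives
$(1-c)\De_s\Rightarrow'\eta$, and so $W'_a(\eta)\subseteq(1-c)W'_a(\De_s)$.
Therefore
\[
w=cu+(1-c)v\qquad\text{with }u\in W_a(\De_s),\quad
v\in W'_a(\De_s)\subseteq W_a(\De_s).
\]
Since $w$ is extreme and $c<1$, we get $w=v\in W'_a(\De_s)$. A compact convex
set in finite dimension is the convex hull of its extreme points (Minkowski's
theorem), so $W_a(\De_s)=W'_a(\De_s)$.

For arbitrary $\mu$ and $w\in W_a(\mu)$, \eqref{eq:cut} now gives
$w\in W'_a(c\De_s+\eta)\subseteq W'_a(\mu)$.
\end{proof}

\begin{example}
The following PA is adapted from \cite{ss}. Let
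$\gamma=\frac12\De_C+\frac12\De_D$ and
\[
s\step\tau\gamma,\quad s\step a\De_A,\quad C\step a\De_A,\quad
D\step\tau\De_s,\quad D\step b\De_B .
\]
The distribution $\gamma$ can imitate $s\step a\De_A$ by sending the mass of
$D$ back to $s$ and using that same transition. Cutting this imitation gives
$c=\frac12$ and $\eta=\frac12\De_C$. Cancellation yields
$\De_s\Rightarrow'\De_C$, which shows that the $a$ transition of $s$ is not
needed.
\end{example}

Call a state $s$ \emph{mixed} if $\De_s\approx\mu$ for some distribution $\mu$,
on the states of any PA, such that $t\not\approx s$ for some
$t\in\Supp(\mu)$. A state that is weakly bisimilar to a mixed state is itself
mixed, even if it belongs to another automaton.

\begin{theorem}[{\cite[Thm.~1]{ss}}]
\label{thm:mixed}
A state is nn-vanishing if and only if it is mixed.
\end{theorem}

\begin{proof}
An nn-vanishing state is mixed by Lemma~\ref{lem:elim}. Conversely, let $s$ be
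mixed, with $\mu$ as above. Applying \eqref{eq:split} to $\mu\Rightarrow\mu$
gives $\De_s\Rightarrow\gamma=\sum_t\mu(t)\theta_t$ with
$\theta_t\approx\De_t$. Thus $\gamma\approx\mu\approx\De_s$. Some
$x\in\Supp(\gamma)$ satisfies $x\not\approx s$, since otherwise
$\De_t\approx\theta_t\approx\De_s$ for all $t\in\Supp(\mu)$.

By Lemma~\ref{lem:key}, it remains to exclude $\gamma\Rightarrow\De_s$. That
would mean $\De_y\Rightarrow\De_s$ for every $y\in\Supp(\gamma)$, including
$x$. It would follow that
\[
\De_s\Rightarrow\gamma\Rightarrow\gamma(x)\De_x+(1-\gamma(x))\De_s ,
\]
and so $\De_s\Rightarrow\De_x$ by cancellation. Then $s$ and $x$ would have the
same weak transitions. But the relation of having the same weak transitions
satisfies (T), which contradicts $x\not\approx s$.
\end{proof}

\begin{theorem}[{\cite[Thm.~2]{ss}}]
\label{thm:main}
The nn-vanishing states of a PA $P$ can be eliminated one after another, in any
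order and with any choice of vanishing representations. Let $\widehat P^*$
denote any result. Then, for all PA $P_1$ and $P_2$,
\[
P_1\approx P_2\quad\Longleftrightarrow\quad
\widehat P_1^*\naive\widehat P_2^* .
\]
\end{theorem}

\begin{proof}
A mixed state $s$ cannot have the vanishing representation $(s,\De_s)$. Its
copy in $P_{(s,\De_s)}$ reaches only itself, so by \eqref{eq:split} every
$\mu\approx\De_s$ would be supported on states bisimilar to $s$. Hence
Def.~\ref{def:elim} applies to every vanishing representation of a mixed state.

By Lemma~\ref{lem:elim}, an elimination leaves every surviving state in its
class. By Thm.~\ref{thm:mixed}, it therefore does not change which of them are
nn-vanishing. Also, an eliminated initial state never reappears in a target,
because no other state can reach it. So all the eliminations can be carried
out, $P\approx\widehat P^*$, and no target of a transition of $\widehat P^*$
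has a mixed state in its support.

It remains to show that $\approx$ and $\naive$ agree on the states of
$\widehat P_1^*\uplus\widehat P_2^*$. One inclusion is Cor.~\ref{cor:naive}.
For the other, let $x\approx y$ and $x\step a\rho$. By \eqref{eq:split},
$y\weak a\sigma=\sum_t\rho(t)\theta_t$ with $\theta_t\approx\De_t$. No
$t\in\Supp(\rho)$ is mixed, so each $\theta_t$ is concentrated on the class of
$t$. Hence $\sigma\equiv_\approx\rho$, and $\approx$ on states is a na\"ive
weak bisimulation.
\end{proof}

\begin{remark}
\label{rem:initial}
If $s$ is initial and no other state has a transition into it, the definition
in \cite{ss} returns $P_{(s,\nu)}$, keeping $\nu$ in place of $\bar\nu$. The
theorem holds for this convention too. Lemma~\ref{lem:elim} covers
$P_{(s,\nu)}$. The only extra case in the last paragraph of the proof is a
transition $x\step\tau p\De_x+(1-p)\rho$, where $p<1$ and $\Supp(\rho)$ has no
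mixed state. Cancellation gives $x\Rightarrow\rho$, so
$y\Rightarrow\sigma\equiv_\approx\rho$ as before, and $y$ answers with
$p\De_y+(1-p)\sigma$.
\end{remark}

\section{Related work}
\label{sec:related}

Both theorems are due to Schuster and Siegle \cite{ss}, and so is the plan of
deriving the second from the first. We have also kept their choice of $\gamma$,
their observation that $\gamma$ cannot return to $s$ almost surely, and their
final comparison of $\rho$ and $\sigma$. The proofs differ in the following
respects.
\begin{itemize}
\item In \cite{ss} a transition is shown to be redundant by substituting for it
again and again, so that the probability of using it tends to zero. Each round
changes the target distribution, and the passage to the limit is only sketched.
Lemma~\ref{lem:key} cuts once, needs no estimate of probabilities beyond $c<1$,
and exhibits the bisimulation between $P$ and $P_{(s,\gamma)}$.
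\item In \cite{ss} two further lemmas analyse supports in quotient automata, in
order to show that one elimination does not obstruct the next. Here this is
automatic, because being mixed is invariant under $\approx$. No quotient
automaton is formed at any point.
\item The proof in \cite{ss} takes transitivity, additivity and decomposition
of $\approx$, and the argument for the soundness of elimination, from
\cite{ehz,avacs}. All four are proved above, starting from
Lemma~\ref{lem:upto}. Our external input consists of (W1)--(W5) and
Minkowski's theorem, none of which mentions bisimulation.
\end{itemize}

Eisentraut et al.\ \cite{qest} give another state-based characterisation of
$\approx$. It requires contracting maximal end components and choosing a set of
preserving transitions, and neither is needed here. The wider theory, including
minimal quotients, is developed in \cite{thesis,quest}.

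The tools of Sec.~\ref{sec:bisim} have precedents. That (T) defines the same
relation as Def.~\ref{def:weak} is known \cite{dh,late}. Lemma~\ref{lem:upto}
is a form of bisimulation up to convex hull, a technique studied for strong
distribution bisimilarity by Bonchi, Silva and Sokolova \cite{bss}. Hermanns,
Kr\v{c}\'al and K\v{r}et\'insk\'y \cite{hkk} describe a strong bisimilarity on
distributions by a matrix, much as in Cor.~\ref{cor:linear}. Van Glabbeek,
Groote and de Vink \cite{ggv} prove a cancellation law for branching
probabilistic bisimilarity, using compactness to unfold each distribution into
a stable one. Lemma~\ref{lem:cancel} needs no unfolding. Its averaging argument
is classical, and is familiar from R{\aa}dstr\"om's cancellation law for convex
sets \cite{radstrom}. Finally, the sets $W_a$ are modelled on the convex sets
of weak successors that Cattani and Segala \cite{cs} represent by their extreme
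points. We are not aware of an earlier use of extreme points to prove
Thm.~\ref{thm:mixed} or Thm.~\ref{thm:main}.

\section{Conclusion}
\label{sec:concl}

We have proved the elimination theorem for all finite MA, with no restriction
on internal cycles, on the order of elimination or on the representations
chosen. One cancellation lemma both removes loops from weak transitions and
makes weak bisimilarity linear. The redundancy of the transitions of a mixed
state then follows by looking at extreme points. The argument also gives the
eliminated states a geometric meaning: by Lemma~\ref{lem:elim} and
Thm.~\ref{thm:mixed}, a state $s$ is nn-vanishing exactly when $\pi\De_s$ is
not a vertex of the convex hull of $\{\pi\De_x\mid x\in S\}$.

\end{document}
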